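\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quantitative Uniqueness on $\T^2$ via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaye and Sethi proved that a rough damping function satisfying the generalized geometric control condition observes functions on $\T^2$ with spectrum in a thin annulus, or near the boundary of a dilated convex polygon, uniformly in the dilation. We give short proofs of both theorems under the original hypotheses. The main tool is an estimate for spectra near the boundary of an intersection of half-planes, which follows from Jensen's inequality. It contains the polygonal theorem as a special case. The annular theorem needs in addition only an average over sectors and an elementary lattice count.
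\end{abstract}

\maketitle

\section{Introduction}

A non-negative function $\gamma\in L^\infty(\T^2)$ on the torus $\T^2:=\R^2/\Z^2$ determines the damped wave equation
\begin{equation}\label{eq:wave}
\partial_t^2u-\Delta u+\gamma(x)\partial_tu=0.
\end{equation}
The equation is said to be uniformly stabilized if the energy $\frac12\int_{\T^2}(|\nabla u|^2+|\partial_tu|^2)$ decays exponentially, with constants independent of the solution. For continuous $\gamma$, this happens exactly when every geodesic meets $\{\gamma>0\}$; see \cite{RT,BLR}.

An element of $L^\infty$ cannot be restricted to a given geodesic, so Burq and G\'erard \cite{BG} worked with thin tubes instead. Let $\Gamma_{x,\nu,L,\delta}\subset\T^2$ be the open $\delta$-neighborhood of the segment $\{x+t\nu:0\le t\le L\}$. The function $\gamma$ satisfies the \emph{generalized geometric control condition} (GGCC) in the directions $\Theta\subset S^1$ if, for some $L,c_0>0$,
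\begin{equation}\label{eq:GGCC}
\liminf_{\delta\to0}\inf_{x\in\T^2}\inf_{\nu\in\Theta}
\frac1{|\Gamma_{x,\nu,L,\delta}|}\int_{\Gamma_{x,\nu,L,\delta}}\gamma(y)\,dy\ge c_0.
\end{equation}
When no directions are specified, $\Theta=S^1$. Burq and G\'erard showed that GGCC is necessary for uniform stabilization, proved it sufficient for dampings built from indicators of polygons, and conjectured that it is always sufficient.

One approach to such questions is through uncertainty principles of Logvinenko--Sereda type \cite{LS,HJ,Kov}. Green, Jaye, and Mitkovski \cite{GJM} proved that functions on $\R^d$ with spectrum in an annulus of unit width are controlled, uniformly in the radius, by their values on a neighborhood of a geometric control set. Green and Kleinhenz \cite{GK} treated shrinking annuli for uniformly continuous weights. On $\T^2$, Jaye and Sethi \cite{JS} recently reached weights that need not be continuous. Our purpose is to give simpler proofs of their two main results.

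The first concerns the annuli
\[
A_{R,\alpha}:=\{\xi\in\R^2:R\le|\xi|\le R+R^{-\alpha}\},\qquad R\ge1.
\]

\begin{theorem}[{\cite[Theorem 1.2]{JS}}]\label{thm:annulus}
Fix $\alpha\in[0,\frac12]$ and put $s:=\frac12-\alpha$. If $\gamma\in H^s(\T^2)\cap L^\infty(\T^2)$ is non-negative and satisfies GGCC, then there is $C>0$ such that
\begin{equation}\label{eq:obs}
\|f\|_{L^2(\T^2)}^2\le C\int_{\T^2}|f(x)|^2\gamma(x)\,dx
\end{equation}
for all $R\ge1$ and all $f$ with $\supp\widehat f\subset A_{R,\alpha}\cap\Z^2$.
\end{theorem}

By a standard resolvent argument, written out in \cite[Appendix A]{JS}, the case $\alpha=0$ implies that \eqref{eq:wave} is uniformly stabilized whenever $\gamma\in H^{1/2}\cap L^\infty$ satisfies GGCC. We do not remove the Sobolev hypothesis here.

The second result requires no regularity. For a convex polygon $P\subset\R^2$, write
\[
\Lambda_R(P):=\{\xi\in\Z^2:\dist(\xi,R\partial P)\le1\}.
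\]

\begin{theorem}[{\cite[Theorem 1.4]{JS}}]\label{thm:polygon}
If $\gamma\in L^\infty(\T^2)$ is non-negative and satisfies GGCC in the directions normal to the sides of $P$, then there is $C>0$ such that \eqref{eq:obs} holds for all $R\ge1$ and all $f$ with $\supp\widehat f\subset\Lambda_R(P)$.
\end{theorem}

We now describe the proofs and their relation to earlier work. In \cite{JS}, both theorems rest on an inequality for spectra in two parallel strips. It is proved, following Kovrijkine \cite{Kov}, by Taylor approximation and Nazarov's Tur\'an inequality. Our starting point is that in every application the relevant strips lie at the \emph{edge} of the spectrum. If the spectrum of $f$ lies in a half-plane, then along each line normal to its edge $f$ extends, after a modulation, to a bounded analytic function on $\{\operatorname{Im}z>0\}$. Jensen's inequality then controls the Fourier mass near that edge, whatever the rest of the spectrum may be. The use of Jensen's inequality and harmonic measure to prove the Logvinenko--Sereda theorem is classical; see Havin and J\"oricke \cite{HJ}. Restriction to lines is used in \cite{GJM,JS}.

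Adding these bounds over several edges gives Theorem \ref{thm:half}. This one estimate handles a pair of antipodal sectors of the annulus, the bounded range of radii, and the whole of Theorem \ref{thm:polygon}. No compactness argument is needed, and the vertices of the polygon require no separate treatment.

For the annulus we keep two ideas from \cite{JS}: localizing to antipodal sectors of aperture $R^{-1/2}$, and playing the regularity of $\gamma$ against a count of lattice points with a given difference. Counts of this kind go back to Cooke \cite{Cooke} and Zygmund \cite{Zyg}. In \cite{JS} the sectors are separated by deleting thin gaps chosen by pigeonholing. We instead average over all rotations of one cutoff, as in the IMS localization formula \cite[\S3.1]{CFKS}, so that nothing is discarded. The lattice count, obtained in \cite[Section 4]{JS} by radial projection and a monotonicity analysis, is reduced to one vector identity.

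Both theorems are unaffected by multiplying $\gamma$ by a positive constant. We therefore assume from now on that $\gamma$ is a Borel function with
\[
0\le\gamma\le1,
\]
and we identify functions on $\T^2$ with periodic functions on $\R^2$. We write $\|\cdot\|_2$ for the norm of $L^2(\T^2)$ and $\lambda\times\mu:=\lambda_1\mu_2-\lambda_2\mu_1$. Constants implicit in $\lesssim$ are absolute.

\section{A Logvinenko--Sereda Inequality for Half-Planes}

The following estimate applies to spectra that lie inside an intersection of half-planes and within distance $W$ of its boundary.

\begin{theorem}[Half-plane theorem]\label{thm:half}
Let $\gamma$ satisfy \eqref{eq:GGCC} in the directions $\Theta$. There is $\kappa>0$, depending only on $L$ and $c_0$, with the following property. Let $\nu_1,\dots,\nu_J\in\Theta\cup(-\Theta)$, let $b_1,\dots,b_J\in\R$, and let $W\ge0$. If $f$ is a trigonometric polynomial such that
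\begin{equation}\label{eq:layer}
0\le\min_{1\le j\le J}(\xi\cdot\nu_j-b_j)\le W
\qquad\text{for all }\xi\in\supp\widehat f,
\end{equation}
then
\[
\|f\|_2^2\le\bigl(2Je^{4\pi W}\bigr)^{1/\kappa}\int_{\T^2}|f|^2\gamma.
\]
\end{theorem}

Let $d\omega(t):=\frac{dt}{\pi(1+t^2)}$ be the Poisson probability measure on $\R$. The only result we quote is the following textbook consequence of the subharmonicity of $\log|F|$; see \cite[Chapter II, \S4]{Gar}.

\begin{lemma}[Jensen's inequality]\label{lem:jensen}
If $F$ is bounded and continuous on $\{\operatorname{Im}z\ge0\}$ and holomorphic in the interior, then
\[
\log|F(i)|\le\int_\R\log|F(t)|\,d\omega(t).
\]
\end{lemma}

To apply it, we restate GGCC in terms of $\omega$.

\begin{lemma}\label{lem:lines}
Let $\gamma$ satisfy \eqref{eq:GGCC} in the directions $\Theta$. There is $\kappa=\kappa(L,c_0)>0$ such that, for each $\nu\in\Theta\cup(-\Theta)$,
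\begin{equation}\label{eq:poisson}
\int_\R\gamma(x+t\nu)\,d\omega(t)\ge\kappa\qquad\text{for a.e. }x\in\T^2.
\end{equation}
\end{lemma}

\begin{proof}
As $\omega$ is even, we may take $\nu\in\Theta$. Put $G(x):=\int_0^L\gamma(x+t\nu)\,dt$ and $\ell:=\min\{L,\frac12\}$. The tube $\Gamma_{x,\nu,L,\delta}$ is the image in $\T^2$ of an $L\times2\delta$ rectangle together with two half-discs. For $\delta<\frac14$, an $\ell\times2\delta$ subrectangle has diameter less than $1$ and so projects injectively. Hence $|\Gamma_{x,\nu,L,\delta}|\ge2\ell\delta$. For all small $\delta$ and all $x$, \eqref{eq:GGCC} now gives
\[
c_0\ell\delta\le\int_{\Gamma_{x,\nu,L,\delta}}\gamma
\le\int_{-\delta}^{\delta}G(x+u\nu^\perp)\,du+\pi\delta^2.
\]
Divide by $2\delta$ and let $\delta\to0$. By continuity of translation, the right side converges to $G$ in $L^1(\T^2)$. Thus $G\ge c_0\ell/2$ a.e., and \eqref{eq:poisson} holds with $\kappa:=c_0\ell/(2\pi(1+L^2))$.
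\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Take $\kappa$ from Lemma \ref{lem:lines}, and define $K>0$ by $e^{\kappa K}=2Je^{4\pi W}$. Fix $j$, and for $x\in\T^2$ set
\[
F_x(z):=\sum_\xi\widehat f(\xi)\,e^{2\pi i\xi\cdot x}\,e^{2\pi i(\xi\cdot\nu_j-b_j)z}.
\]
By the lower bound in \eqref{eq:layer}, this entire function is bounded on $\{\operatorname{Im}z\ge0\}$. For real $t$ we have $|F_x(t)|=|f(x+t\nu_j)|$. Lemma \ref{lem:jensen}, \eqref{eq:poisson}, and the convexity of the exponential give, for a.e. $x$,
\begin{align*}
e^{\kappa K}|F_x(i)|^2
&\le\exp\int_\R\Bigl(\log|f(x+t\nu_j)|^2+K\gamma(x+t\nu_j)\Bigr)\,d\omega(t)\\
&\le\int_\R|f(x+t\nu_j)|^2\,e^{K\gamma(x+t\nu_j)}\,d\omega(t).
\end{align*}
Integrate in $x$, using Parseval's identity on the left and translation invariance on the right. Since $e^{K\gamma}\le1+e^K\gamma$ for $0\le\gamma\le1$, by convexity again, we obtain
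\[
e^{\kappa K}\sum_\xi e^{-4\pi(\xi\cdot\nu_j-b_j)}|\widehat f(\xi)|^2
\le\int_{\T^2}|f|^2e^{K\gamma}
\le\|f\|_2^2+e^K\int_{\T^2}|f|^2\gamma.
\]
Now sum over $j$. By the upper bound in \eqref{eq:layer}, each $\xi\in\supp\widehat f$ satisfies $e^{-4\pi(\xi\cdot\nu_j-b_j)}\ge e^{-4\pi W}$ for at least one $j$. Therefore
\[
2J\|f\|_2^2=e^{\kappa K-4\pi W}\|f\|_2^2\le J\|f\|_2^2+Je^K\int_{\T^2}|f|^2\gamma.
\]
This says that $\|f\|_2^2\le e^K\int_{\T^2}|f|^2\gamma$, which is the claim.
\end{proof}

\section{Trigonometric Polynomials with Annular Spectra}

Approximating a circle of radius $R$ to within a bounded distance takes about $\sqrt R$ half-planes, and the constant in Theorem \ref{thm:half} grows with $J$. We therefore apply that theorem to one pair of antipodal sectors at a time. The error made in localizing is controlled by the next lemma, which is proved in Section \ref{sec:count}. Write
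\[
\Lambda:=A_{R,\alpha}\cap\Z^2,\qquad
\Lambda_\sigma:=\{\lambda\in\Lambda:\lambda+\sigma\in\Lambda\},\qquad
\tau(\lambda,\sigma):=\min\Bigl\{1,\frac{|\lambda\times\sigma|}{R^{3/2}}\Bigr\}.
\]

\begin{lemma}\label{lem:count}
For all $R\ge1$ and $\sigma\in\Z^2$, we have $\sum_{\lambda\in\Lambda_\sigma}\tau(\lambda,\sigma)\lesssim R^s$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:annulus}]
Let $\supp\widehat f\subset\Lambda$.

\medskip
\noindent\textbf{Step 1: Averaging over sectors.}
Let $\chi$ be the $\pi$-periodic tent function given by
\[
\chi(\theta):=\sqrt{3/2}\;R^{1/4}\bigl(1-\sqrt R\,|\theta|\bigr)_+,\qquad|\theta|\le\frac\pi2,
\]
so that $\int_0^\pi\chi^2=1$ and $\int_0^\pi(\chi')^2=3R$. Write $\theta_\lambda:=\arg\lambda$, and for $\phi\in[0,\pi]$ put
\[
f_\phi(x):=\sum_{\lambda\in\Lambda}\chi(\theta_\lambda-\phi)\,\widehat f(\lambda)\,e^{2\pi i\lambda\cdot x}.
\]
If $\nu=(\cos\phi,\sin\phi)$ and $\lambda\in\supp\widehat{f_\phi}$, then
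\[
R+1\ge|\lambda\cdot\nu|\ge R\cos(R^{-1/2})\ge R-\tfrac12.
\]
Thus $f_\phi$ satisfies \eqref{eq:layer} with $\nu_1=\nu$, $\nu_2=-\nu$, $b_1=b_2=-(R+1)$, and $W=\frac32$. By Parseval's identity and Theorem \ref{thm:half}, with $C_0:=(4e^{6\pi})^{1/\kappa}$,
\begin{equation}\label{eq:sectors}
\|f\|_2^2=\int_0^\pi\|f_\phi\|_2^2\,d\phi\le C_0\int_0^\pi\!\int_{\T^2}|f_\phi|^2\gamma\,dx\,d\phi.
\end{equation}

\medskip
\noindent\textbf{Step 2: Removing the cutoffs.}
Expanding in Fourier series gives the identity
\[
\int_{\T^2}|f|^2\gamma\,dx-\int_0^\pi\!\int_{\T^2}|f_\phi|^2\gamma\,dx\,d\phi
=\sum_{\lambda,\mu\in\Lambda}m(\lambda,\mu)\,\widehat\gamma(\mu-\lambda)\,\widehat f(\lambda)\overline{\widehat f(\mu)},
\]
where
\begin{align*}
m(\lambda,\mu)&:=1-\int_0^\pi\chi(\theta_\lambda-\phi)\chi(\theta_\mu-\phi)\,d\phi\\
&\phantom{:}=\frac12\int_0^\pi|\chi(\theta_\lambda-\phi)-\chi(\theta_\mu-\phi)|^2\,d\phi.
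\end{align*}
By the Cauchy--Schwarz inequality in $(\lambda,\mu)$, the double sum has modulus at most $E_R\|f\|_2^2$, where
\[
E_R^2:=\sum_{\sigma\in\Z^2}|\widehat\gamma(\sigma)|^2\sum_{\lambda\in\Lambda_\sigma}m(\lambda,\lambda+\sigma)^2.
\]
So \eqref{eq:sectors} yields
\begin{equation}\label{eq:absorb}
\|f\|_2^2\le C_0\int_{\T^2}|f|^2\gamma+C_0E_R\|f\|_2^2.
\end{equation}

\medskip
\noindent\textbf{Step 3: The error tends to zero.}
Let $\lambda\in\Lambda_\sigma$ and $\mu=\lambda+\sigma$. Since $|\lambda|,|\mu|\ge R$ and $\lambda\times\mu=\lambda\times\sigma$,
\[
u:=\dist(\theta_\lambda-\theta_\mu,\pi\Z)\le\frac\pi2|\sin(\theta_\lambda-\theta_\mu)|\le\frac\pi2\,\frac{|\lambda\times\sigma|}{R^2}.
\]
The first formula for $m$ shows that $m\le1$. The second shows that
\[
0\le m(\lambda,\mu)\le\frac{u^2}2\int_0^\pi(\chi')^2=\frac32Ru^2.
\]
Hence $m(\lambda,\lambda+\sigma)\lesssim\tau(\lambda,\sigma)^2$. Also, $|\lambda|\le2R$ implies $\tau(\lambda,\sigma)\le2\rho_\sigma$, where $\rho_\sigma:=\min\{1,|\sigma|/\sqrt R\}$. By Lemma \ref{lem:count},
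\[
\sum_{\lambda\in\Lambda_\sigma}m(\lambda,\lambda+\sigma)^2
\lesssim\rho_\sigma^3\sum_{\lambda\in\Lambda_\sigma}\tau(\lambda,\sigma)
\lesssim\rho_\sigma^3R^s.
\]
The term $\sigma=0$ vanishes. For $\sigma\ne0$ we have $\rho_\sigma R^s\le\rho_\sigma^{2s}R^s\le|\sigma|^{2s}$, because $0\le2s\le1$. Consequently,
\[
E_R^2\lesssim\sum_{\sigma\ne0}|\sigma|^{2s}|\widehat\gamma(\sigma)|^2\min\Bigl\{1,\frac{|\sigma|^2}R\Bigr\}.
\]
Since $\gamma\in H^s(\T^2)$, dominated convergence gives $E_R\to0$ as $R\to\infty$.

\medskip
\noindent\textbf{Step 4: Conclusion.}
Choose $R_0\ge1$ so that $C_0E_R\le\frac12$ for $R\ge R_0$. For such $R$, \eqref{eq:absorb} gives \eqref{eq:obs} with $C=2C_0$. If $1\le R\le R_0$, then $f$ satisfies \eqref{eq:layer} with $J=1$, any $\nu_1\in S^1$, $b_1=-(R_0+1)$, and $W=2(R_0+1)$. So Theorem \ref{thm:half} gives \eqref{eq:obs} in this range as well.
\end{proof}

\section{A Weighted Lattice Count}\label{sec:count}

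The idea is that the point of $\Lambda_\sigma$ with the largest weight forces all points on its side of the line $\R\sigma$ to lie near it.

\begin{proof}[Proof of Lemma \ref{lem:count}]
We first note that a disc of radius $r$ contains $\lesssim1+r$ points of $\Lambda$. Indeed, the unit squares centered at these points lie in the intersection of $\{R-1\le|\xi|\le R+2\}$ with a disc of radius $r+1$. Any circle meets that disc in length at most $2\pi(r+1)$, so the intersection has area at most $6\pi(r+1)$.

Points with $\lambda\times\sigma=0$ contribute nothing to the sum. Split the rest of $\Lambda_\sigma$ into two classes according to the sign of $\lambda\times\sigma$, and consider a non-empty class $S$. Choose $\lambda_0\in S$ maximizing $|\lambda\times\sigma|$, and put $t:=R^{-3/2}|\lambda_0\times\sigma|>0$. For $\lambda\in S$, set
\[
d:=\lambda-\lambda_0,\qquad p:=\lambda+\lambda_0,\qquad q:=(\lambda+\sigma)+(\lambda_0+\sigma).
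\]
Then $|p|,|q|\le4R$. The numbers
\[
d\cdot p=|\lambda|^2-|\lambda_0|^2,\qquad d\cdot q=|\lambda+\sigma|^2-|\lambda_0+\sigma|^2
\]
have modulus at most $(R+R^{-\alpha})^2-R^2\le3R^{1-\alpha}$. Since $\lambda$ and $\lambda_0$ are in the same class,
\[
|p\times q|=2|\lambda\times\sigma+\lambda_0\times\sigma|\ge2R^{3/2}t.
\]
The vector triple product identity now gives
\[
2R^{3/2}t\,|d|\le|p\times q|\,|d|=\bigl|(d\cdot p)\,q-(d\cdot q)\,p\bigr|\le24R^{2-\alpha}.
\]
Thus $S$ lies in the disc of radius $12R^s/t$ about $\lambda_0$, and
\[
\sum_{\lambda\in S}\tau(\lambda,\sigma)\le\min\{1,t\}\,\#S
\lesssim\min\{1,t\}\Bigl(1+\frac{R^s}t\Bigr)\le2R^s.\qedhere
\]
\end{proof}

\section{Trigonometric Polynomials with Polygonal Spectra}

For polygons, Theorem \ref{thm:half} applies without any localization.

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Let $\nu_1,\dots,\nu_N$ be the inward unit normals to the sides, so that $P=\bigcap_{j}\{\xi:\xi\cdot\nu_j\ge a_j\}$ for suitable $a_j\in\R$. The function $\xi\mapsto\min_j(\xi\cdot\nu_j-Ra_j)$ is $1$-Lipschitz and vanishes on $R\partial P$. Its values on $\Lambda_R(P)$ therefore lie in $[-1,1]$. Hence \eqref{eq:layer} holds with $J=N$, $b_j=Ra_j-1$, and $W=2$, and Theorem \ref{thm:half} gives \eqref{eq:obs} with $C=(2Ne^{8\pi})^{1/\kappa}$.
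\end{proof}

\begin{remark}
This constant depends only on $L$, $c_0$, and the number of sides, and not on the angles or side lengths of $P$. Moreover, once \eqref{eq:poisson} is known, the argument does not use the dimension. The same bound therefore holds on $\T^d$ for a convex polytope with $N$ facets, provided that $0\le\gamma\le1$ satisfies \eqref{eq:poisson} in the directions normal to the facets.
\end{remark}

\end{document}
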